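\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-vanishing of Spin Foam State Sums and Chern-Simons Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin foam state sum of a spin network in a closed 3-manifold $M$ gives its Chern-Simons invariant only at the levels where $Z_{WRT}(M)\neq0$. We prove that these levels have positive lower density for every $M$, for both $SU(2)$ and $SO(3)$. We also prove that the Turaev-Viro invariants on any set of levels of density one determine them at all levels. Composite values of $k+2$ are unavoidable: we give a manifold whose $SO(3)$ invariants vanish at every prime $k+2\ge5$, which disproves a conjecture of Belletti and Detcherry.
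\end{abstract}

\maketitle

\section{Spin foam invariants and their zeros}

Let $M$ be a closed connected oriented 3-manifold and $\Gamma$ an $SU(2)$ spin network in $M$. At a level $k\ge1$ the spin foam state sum and the Witten-Reshetikhin-Turaev invariant \cite{RT} satisfy
\begin{equation}\label{tvw}
Z_{TV}(\Gamma,M)=Z_{WRT}(\Gamma,M)\,\overline{Z_{WRT}(M)}\,.
\end{equation}
This extension of the Turaev-Walker theorem \cite{T} is the main formula in the paper of Mikovi\'c and Faria Martins \cite{MM}. They deduce the state-sum representation
\begin{equation}\label{rep}
Z_{WRT}(\Gamma,M)=Z_{TV}(\Gamma,M)\big/\,\overline{Z_{WRT}(M)}\,.
\end{equation}
The denominator can vanish, and then the state sum is zero for every $\Gamma$. For instance, this happens for $\R P^3$ at all odd levels \cite{KM}. Zeros accumulate under connected sums, so it is not clear that a given $M$ has even one level at which (\ref{rep}) makes sense.

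Put $r=k+2$. H.~Murakami showed that the $SO(3)$ invariant of a rational homology sphere is non-zero at the odd primes $r$ which do not divide $|H_1(M)|$ \cite{Mu}. Belletti and Detcherry call a manifold \emph{very good} if its $SO(3)$ invariant is non-zero at all but finitely many primes. They show that this property passes to connected sums, doubles and submanifolds, and conjecture that it always holds \cite[Prop.~3.10 ff.]{BD1}. Non-vanishing also follows from the volume conjecture of \cite{CY} in the families where it has been proved, see for example \cite{Sh}. We know of no earlier result which covers all $M$. We will prove the following.

\begin{theorem}\label{main}
Let $M,M'$ be closed connected oriented 3-manifolds and let $N\ge1$.
\begin{enumerate}
\item[(a)] The levels $k\equiv0\pmod N$ with $Z_{WRT}(M)\ne0$ have positive lower density. The same holds for $k\equiv k_0\pmod N$ if $Z_{WRT}(M)\ne0$ at level $k_0$.
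\item[(b)] The odd $r\equiv3\pmod N$ at which the $SO(3)$ invariant of $M$ is non-zero have positive lower density.
\item[(c)] If $Z_{TV}(M)\ne Z_{TV}(M')$ at one level $k_0$, then the levels $k\equiv k_0\pmod N$ at which they differ have positive lower density.
\end{enumerate}
\end{theorem}

At $k=0$ the surgery sum has a single term, so it is not zero. The idea is to carry this fact to large levels by an exact modular transformation. This fails for general $q$-sums: if $q$ is a root of unity of order $r$, then $\sum_{n=0}^{r-1}q^{2n}$ is non-zero for $r=2$ and zero for all $r>2$. We will see that in a surgery sum such a failure would need a connected surface of Euler characteristic greater than two.

\section{Surgery sums}

We write $\e(t)=e^{2\pi it}$ and $t_\pm=\max(\pm t,0)$. For a reduced fraction $x=b/r$ with $r\ge2$ put
$$q^t=\e(tx),\quad \{n\}=q^{n/2}-q^{-n/2},\quad \{n\}!=\prod_{i=1}^n\{i\},\quad (q)_n=\prod_{i=1}^n(1-q^i).$$
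Let $M$ be given by surgery on a framed link. Color its components by $\lambda_i=2j_i\in\{0,\dots,r-2\}$ and sum the quantum group evaluations with weights $\prod_i\{\lambda_i+1\}$. At $x=1/r$ this \emph{surgery sum} is $Z_{WRT}(M)$ times a non-zero factor which depends only on $r$, the number of components and the signature. For odd $r$, the sum over even colors is a non-zero multiple of the $SO(3)$ invariant \cite{RT,KM}.

The link can be taken to be the closure of a pure braid $\beta$ on $d$ strands \cite{L}. A positive blow-up around all the strands replaces $\beta$ by $\beta\Delta_{d+1}^2$, where $\Delta^2$ is the full twist. Now $\Delta_{d+i}^2$ is $\Delta_d^2$ times a positive braid commuting with it, and $\beta\Delta_d^{2i}$ is positive for large $i$. After enough blow-ups we may therefore assume that the braid is pure and positive and contains every generator. Let $f_i\in\Z$ be the framings.

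Use the basis $v_0,\dots,v_\lambda$ in which $Hv_\nu=(\lambda-2\nu)v_\nu$, $Ev_\nu=[\nu]v_{\nu-1}$ and $Fv_\nu=[\lambda-\nu]v_{\nu+1}$, where $[n]=\{n\}/\{1\}$. The $R$-matrix is
$$q^{H\otimes H/4}\sum_{m\ge0}q^{m(m-1)/4}\frac{\{1\}^m}{[m]!}\,E^m\otimes F^m\,,$$
see \cite{O}. At a crossing, the strand coming from the left has color $\lambda$ and changes its label from $\nu$ to $\nu-m$. The strand coming from the right has color $\lambda'$ and changes its label from $\nu'$ to $\nu'+m$. Put
$$A=\nu,\quad A'=A-m,\quad B=\lambda'-\nu',\quad B'=B-m,$$
and let $h=\lambda-2A'$ and $h'=2B'-\lambda'$ be the outgoing weights. The surgery sum is then
\begin{equation}\label{surg}
\sum q^{H/2}\prod_i q^{f_i\lambda_i(\lambda_i+2)/4}\frac{\{\lambda_i+1\}!}{\{\lambda_i\}!}
\prod_{\rm crossings}\frac{q^{(m(m-1)+hh')/4}\,\{A\}!\,\{B\}!}{\{A'\}!\,\{B'\}!\,\{m\}!}\,,
\end{equation}
where $H$ is the sum of the weights $\lambda-2\nu$ across the braid.

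Let $\Lambda$ be the lattice of all integer labellings $n=(\lambda,\nu,m)$ of the closed diagram which obey the crossing rule, and let $g$ be its rank. Each strand comes from the left as often as from the right, and does so at least once. Hence the inequalities $A',B',m\ge0$ imply $0\le\nu\le\lambda$ on every edge. So (\ref{surg}) runs exactly over the $n\in\Lambda$ for which all the factorials have arguments in $[0,r-1]$.

Denote by $L_l$ the linear forms in the factorials. The \emph{numerators} $A,B,\lambda_i$ get the sign $\eps_l=1$, and the \emph{denominators} $A',B',m,\lambda_i$ get $\eps_l=-1$. Put $\delta_l=(1+\eps_l)/2$. The $L_l$ span the dual of $\Lambda_\R$. There is also a labelling $n_*$ with all $L_l(n_*)>0$: take $m=1$ everywhere, $\nu$ large and $\lambda$ larger.

We deform (\ref{surg}) as follows. Fix a real linear form $\theta$ which is injective on $\Lambda_\Q$, and put $z^n=\e(s\theta(n))$ for $s\in\mathbb C$. Let
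$$Q_0=\tfrac14\sum_if_i\lambda_i^2+\tfrac14\sum_{\rm crossings}(m^2+hh'),\qquad Q=Q_0-\tfrac14\sum_l\eps_lL_l^2\,,$$
and write $Q(y,n)=Q(y+n)-Q(y)-Q(n)$. Fix a character $\sigma:\Lambda\to\{\pm1\}$. For a pair $\alpha=(\mu,D)$ of a rational linear form and an integer vector, put
$$t_\alpha(n)=\sigma(n)z^nq^{Q(n)+\mu(n)}\prod_l(q)_{n_l}^{\eps_l},\qquad n_l=L_l(n)+D_l\,,$$
if all $n_l\in[0,r-1]$, and $t_\alpha(n)=0$ otherwise. Let $S_\alpha(x,s)=\sum_{n\in\Lambda}t_\alpha(n)$.

Since $\{n\}!=(-1)^nq^{-n(n+1)/4}(q)_n$, the sum (\ref{surg}) is $S_{\alpha_0}(x,0)$ up to a sign and a fixed power of $q$. Here $\sigma=(-1)^{\sum m}$, and $\alpha_0$ has $D_l=1$ for the numerators $\lambda_i$ and $D_l=0$ otherwise. Other choices of $\sigma$ give \emph{twisted} surgery sums. The sum over even colors is an average of twisted ones.

Call $\alpha$ \emph{admissible} if $D_A\ge D_{A'}+D_m$ and $D_B\ge D_{B'}+D_m$ at each crossing, and $D_i^+\ge D_i^-$ on each strand. The superscripts $\pm$ refer to the numerator and the denominator $\lambda_i$. For admissible $\alpha$ the support of $t_\alpha$ is cut out by $n_l\ge0$ for the denominators and $n_l\le r-1$ for the numerators, as these imply the other bounds. Consequently, for all $n,y\in\Lambda$,
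\begin{align}
t_{\alpha+(0,\eps_le_l)}(n)&=t_\alpha(n)-q^{D_l+\delta_l}\,t_{\alpha+(L_l,0)}(n)\,,\label{R1}\\
t_\alpha(n+y)&=\sigma(y)z^yq^{Q(y)+\mu(y)}\,t_{\alpha+\hat y}(n)\,,\qquad \hat y=(Q(y,\cdot),L(y))\,.\label{R2}
\end{align}

Let $V$ be the space of real pairs $(\mu,D)$ modulo all $\hat y$ with $y\in\Lambda_\R$. Admissibility depends only on the class in $V$. A linear form on $V$ is a pair $\xi=(y,v)$ with
\begin{equation}\label{dual}
\xi(\mu,D)=\mu(y)+\sum_l\eps_lv_lD_l\,,\qquad Q(y,\cdot)+\sum_l\eps_lv_lL_l=0\,.
\end{equation}
Put $p_l=L_l(y)$. The three terms of (\ref{R1}) have $\xi$-heights $v_l,0,p_l$ relative to $\alpha$. Call $\xi$ \emph{flat} if for every $l$ the maximum of these is attained at least twice, that is,
$$v_l=(p_l)_+-\tau_l,\qquad \tau_l\ge0,\qquad \tau_lp_l=0\,.$$
So $(p_l,v_l)$ lies on one of three \emph{legs}, the closed rays through $(1,1)$, $(-1,0)$ and $(0,-1)$. Each choice of legs gives a pointed rational cone of flat vectors. The primitive integral generators of the extreme rays of these cones will be called \emph{vertices}. There are finitely many.

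An integral flat $\xi$ gives a relation among the sums. Use (\ref{R2}) to pass from $S_\alpha$ to $S_{\alpha+\hat y}$. Then apply (\ref{R1}) repeatedly, each time exchanging its two highest terms and setting the third aside. For $p_l\ne0$ do this $|p_l|$ times, so as to change $D_l$ by $-p_l$. For $p_l=0$ do it $\tau_l$ times, changing $\mu$ by $-\eps_lL_l$ each time. In all cases $\mu$ changes by $\eps_lv_lL_l$, so by (\ref{dual}) we are back at $\alpha$. We make the moves with $\eps_lp_l<0$ first, which keeps every term admissible. The result is
\begin{equation}\label{R3}
\big(1-\sigma_\xi\,z^yq^{\ell(\xi)+\xi(\alpha-\alpha_0)}\big)S_\alpha=\sum_\beta(\text{monomial in }q,z)\,S_{\alpha+\beta}\,.
\end{equation}
The sign $\sigma_\xi$, the number $\ell(\xi)$ and the finite list of $\beta$ do not depend on $\alpha$. By construction:
\begin{enumerate}
\item[(i)] Suppose that a flat $\xi'$ lies on the leg of $\xi$ at every $l$ with $(p_l,v_l)\ne0$. Then $\xi'(\beta)\le0$, and the inequality is strict if $\xi'$ is non-zero at all those $l$.
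\item[(ii)] If $\xi'=(0,v')$ is flat, then $\xi'(\beta)\le0$. Indeed, $\beta$ or $\beta-\hat y$ has $\eps_lD_l\ge0$ for all $l$.
\item[(iii)] If $\xi'$ is integral, then $\xi'(\beta)\in\Z$.
\end{enumerate}

\section{Flat vectors and surfaces}

We need to know when the coefficient on the left of (\ref{R3}) can vanish. It is known that exponents in quantum state sums are related to Euler characteristics of normal surfaces \cite{FK,GHHR}. Here this relation gives a bound which is independent of the manifold.

\begin{lemma}\label{euler}
Let $\xi=(y,v)$ be a vertex with $y\ne0$. Then $\ell(\xi)\in\frac12\Z$ and $\ell(\xi)\le1$. For the untwisted sum, $\sigma_\xi=(-1)^{2\ell(\xi)}$.
\end{lemma}

The proof takes up this section. We write $A,m,\lambda_i,\dots$ for the values of these forms on $y$, and put $w_l=|p_l|-2\tau_l$. Equation (\ref{dual}) becomes
\begin{equation}\label{flat}
Q_0(y,\cdot)+\tfrac12\sum_l\eps_lw_lL_l=0\,.
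\end{equation}
The space $\Lambda_\R$ is spanned by two kinds of variations. The first changes one color at fixed weights $\lambda-2\nu$, and gives
\begin{equation}\label{strand}
2f_i\lambda_i+\sum(w_A-w_{A'})+\sum(w_B-w_{B'})+4(\tau_i^--\tau_i^+)=0\,.
\end{equation}
The two sums are over the crossings which strand $i$ enters from the left and from the right. The second variation is attached to a region of the diagram. It lowers $\nu$ by $1/2$ on the left side of the region and raises $\nu$ by $1/2$ on its right side. It says that the contributions of the corners of the region add up to zero, where a crossing contributes
\begin{equation}\label{corner}
\begin{array}{ll}
w_m-m-w_A-w_B&\text{to the region before it,}\\
w_m-m-w_{A'}-w_{B'}+h-h'&\text{to the region after it,}\\
m-w_m+w_A+w_{B'}-h&\text{to the region on its left,}\\
m-w_m+w_{A'}+w_B+h'&\text{to the region on its right.}
\end{array}
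\end{equation}

\subsection*{The exponent}
The moves leading to (\ref{R3}) act on the ratio $t_{\alpha_0}(n+y)/t_{\alpha_0}(n)$ by the replacements
$$\{n_l+p_l\}!/\{n_l\}!\ \longmapsto\ (-1)^{(p_l)_-}q^{|p_l|(2n_l+p_l+1)/4}\,.$$
By (\ref{flat}), the terms quadratic in $y$ cancel, and the dependence on $n$ reduces to $\prod_l q^{\eps_l\tau_lL_l(n)}$. In this product the moves replace $q^{L_l(n)}$ by $q^{-D_l-\delta_l}$. Hence
$$\ell(\xi)=\tfrac12\sum f_i\lambda_i+\tfrac12H-\tfrac14\sum m+\tfrac14\sum_l\eps_lw_l(2D_l+1)-\tfrac12\sum_l\tau_l\,.$$
Eliminating the $f_i\lambda_i$ by (\ref{strand}), we obtain
\begin{equation}\label{ell}
2\ell(\xi)=\sum_i|\lambda_i|+H-\Sigma-2\sum_i(\tau_i^++\tau_i^-)\,,
\end{equation}
where
$$\Sigma=\sum_{\rm crossings}(m_++\tau_A+\tau_{A'}+\tau_B+\tau_{B'})\,.$$
Since $H\equiv\sum\lambda_i\pmod 2$, the number $2\ell(\xi)$ is an integer of the same parity as $\Sigma$.

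\subsection*{The sign}
In the untwisted case $\sigma_\xi=(-1)^{\sum(p_l)_-}$. Use $(p_l)_-=(w_l-p_l)/2+\tau_l$ for $A,A',B,B'$, together with (\ref{strand}). This gives $\sum(p_l)_-\equiv\Sigma+\sum f_i\lambda_i\pmod 2$, so we must show that $\sum f_i\lambda_i$ is even.

Evaluate twice (\ref{flat}) on the labelling with the colors of $y$ and $\nu=m=0$. Modulo 2 we get
$$\sum_if_i\lambda_i\equiv\sum_{\rm crossings}(\lambda B'+\lambda'A)
=\sum\lambda\lambda'+\sum(\lambda'A'-\lambda\nu')+\sum(\lambda'-\lambda)m\,.$$
The first sum on the right is even because the braid is pure. The second is the total change along the braid of $\sum_{i<j}\lambda_i\nu_j$, with the strands numbered by position. The third is the total change of $\sum_i\lambda_i\nu_i$. Both changes are zero.

\subsection*{The surface}
Take a disc with a north and a south pole on its boundary. Cut it by arcs from pole to pole into bigons, one for each strand. These arcs and the two boundary arcs correspond to the regions of the diagram. Puncture each bigon and join the puncture to both poles. This triangulates the punctured disc.

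We use the standard description of curves by shear coordinates \cite{FG}. Around each corner of each triangle draw an infinite sequence of nested arcs converging to the corner, and join them across the edges. The joining at an edge is specified by an integer $X$. It is the signed number of curves which cross the surrounding quadrilateral from one side to the opposite side. On a boundary arc we define $X$ as if a fixed triangle were glued to it.

A \emph{flip with $\tau$ saddles} replaces an edge by the other diagonal of its quadrilateral. We allow $\tau>0$ only if $X=0$. Each saddle turns the two corner arcs nearest to the old diagonal into two corner arcs around its ends. Put $w=|X|-2\tau$. Counting corner arcs gives the following rule. The new diagonal has coordinate $-X$. A side which follows the old diagonal counterclockwise at their common end gains $(X+w)/2$, and each of the other two sides gains $(X-w)/2$.

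Give the northern and southern edges at a puncture the coordinates $-\nu$ and $\nu-\lambda$. A crossing is realised by five flips, a layered form of the octahedron of \cite{Th}, compare \cite{HI}.
\begin{itemize}
\item Flip the northern edge of the left puncture and the southern edge of the right one, with $\tau_A$ and $\tau_B$ saddles. The punctures are now enclosed by loops with coordinates $A$ and $B$.
\item Flip the middle arc, with $X=(w_m-m)/2$ and $m_+$ saddles, so that $X+w=-2m$. This interchanges the punctures and changes the coordinates of the loops to $A'$ and $B'$.
\item Flip the two loops, with $\tau_{A'}$ and $\tau_{B'}$ saddles.
\end{itemize}
By the flip rule, the coordinates of the arcs from pole to pole must satisfy
\begin{align*}
2X_{\rm before}&=w_m-m+A-w_A+B-w_B\,,\\
2X_{\rm after}&=m-w_m+A'+w_{A'}+B'+w_{B'}\,,\\
2\Delta X_{\rm left}&=m+w_m-A-w_A+B'-w_{B'}\,,\\
2\Delta X_{\rm right}&=m+w_m-B-w_B+A'-w_{A'}\,.
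\end{align*}
For a region with a strand $(\lambda,\nu)$ on its left and $(\lambda',\nu')$ on its right, put $P=\nu+(\lambda'-\nu')-2X$, omitting the term of a missing strand. The four entries of (\ref{corner}) are then $-P_{\rm before}$, $P_{\rm after}$, $\Delta P_{\rm left}$ and $\Delta P_{\rm right}$. So the region equations say exactly that the shear coordinates are consistent along the braid and return to their initial values.

The curves therefore sweep out a surface in the mapping torus of the punctured disc, with $\Sigma$ saddles and no other critical points. Each endpoint on a boundary arc returns to itself and sweeps out a circle.

Next, number the corner arcs at puncture $i$ in its left triangle towards the puncture. At a crossing, the number of an arc close to the puncture changes by $(m-w_A+w_{A'})/2$ if the strand comes from the left, and by $(-m-w_B+w_{B'})/2$ otherwise. The terms $\pm m$ cancel along the strand. By (\ref{strand}) the total shift is
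\begin{equation}\label{shift}
\iota_i=f_i\lambda_i+2(\tau_i^--\tau_i^+)\,.
\end{equation}
If $\lambda_i\ne0$, then $|\lambda_i|$ curves spiral into the puncture, one for each residue modulo $\lambda_i$. In this case $\tau_i^\pm=0$, so each spiral returns to itself and gives its own annular end. If $\lambda_i=0$, the curves close to the puncture are circles. They sweep out $|\iota_i|$ annular ends, or tori if $\iota_i=0$.

The flip rule was obtained by counting arcs, so it holds for the curves of each component $F$ separately. Disjoint curves contribute to a shear coordinate with the same sign. Thus $F$ has its own numbers $\lambda_i^F,A^F,\tau_A^F,\dots$, which lie on the same legs as those of $\xi$ and satisfy the region equations. Its shift $\iota_i^F$ is $f_i\lambda_i^F$ if $\lambda_i\ne0$, and is an integer between $0$ and $\iota_i$ if $\lambda_i=0$.

The numbers $\tau_i^+$ and $\tau_i^-$ are not both positive. Otherwise we could split off from $\xi$ the flat vector whose only non-zero entries are $\tau_i^\pm=1$. When one of them is positive, give $F$ the share $|\iota_i^F|/2$ of it. Then (\ref{shift}), and hence (\ref{strand}), holds for $F$.

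We have written $\xi$ as a sum of flat vectors $\xi^F$ of the same cone. Each $2\xi^F$ is integral, and $\xi^F$ is integral if all its $\tau_i^\pm$ vanish. Choose $F$ with $\xi^F\ne0$. Since $\xi$ is extreme and primitive, either $\xi=\xi^F$, or $\xi=2\xi^F$ and some $\tau_i^{\pm,F}\ge1/2$.

The arcs close to the poles sweep out separate annuli, so $F$ has finite type. Let it meet the two boundary arcs $n_0$ and $n_1$ times. Counting arcs in each bigon gives $|H^F|=|n_1-n_0|$. Cap off the $n_0+n_1$ boundary circles and the spiralling ends. The result is a connected surface, so its Euler characteristic satisfies
$$n_0+n_1+\sum_i|\lambda_i^F|-\Sigma^F\le2\,.$$
Hence the right side of (\ref{ell}), evaluated on $\xi^F$, is at most $2$ in the first case and at most $1$ in the second. In both cases $\ell(\xi)\le1$, and Lemma \ref{euler} is proved.

\section{Change of level}

Relations between quantum invariants at $x$ and at $\gamma x$, for $\gamma\in SL_2(\Z)$, are the subject of quantum modularity \cite{GZ}. For a closed hyperbolic example and for one-dimensional sums they have been obtained from state integrals, see \cite{Wh,GRW}. We need such a relation in any dimension, and it must be exact at small $r$.

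Let $S^*_\alpha$ be the sum of $t_\alpha$ over $4\Lambda$, which we identify with $\Z^g$. On this lattice $\sigma$ is trivial and $Q$ is integral. Call $\alpha$ \emph{integral} if $\mu$ is integral on $4\Lambda$. This holds for $\alpha_0$ and is preserved by (\ref{R1}) and (\ref{R2}). By (\ref{R2}), $S_\alpha$ is a combination, with monomial coefficients, of finitely many $S^*_{\alpha+\hat y}$ with $y\in\Lambda$.

Fix $\rho=(-\frac18\sum_lL_l,\eta)$, where $\eta_l=\frac34\delta_l+tL_l(n_*)$ and $t>0$ is small. It satisfies the admissibility inequalities strictly, and
\begin{equation}\label{eta}
0<\eta_l<1,\qquad \eps_l(\tfrac12-\eta_l)<-\tfrac15\,.
\end{equation}
A vertex with $y=0$ satisfies $\sum\eps_l\tau_lL_l=0$. Evaluation on $n_*$ shows that $\tau_l>0$ for some numerator. Hence
\begin{equation}\label{pinch}
\xi(\rho)=-\tfrac34\sum_l\delta_l\tau_l<0\quad\text{and}\quad\xi(\alpha_0)\le0\qquad\text{if }y=0.
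\end{equation}
Perturb $\rho$ slightly, keeping all the strict inequalities, so that $\xi(\rho)$ is irrational for every vertex. Then $\xi(\alpha+\rho)$ is never zero.

Fix $x_0=1/r_0$ with $r_0\ge2$. For $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ with $c>0$, put $\omega=cx+d$ and $\omega_0=cx_0+d$. If $\omega>0$, the denominator of $\gamma x$ is $\omega r$. A function of real $x$ and small complex $s$ will be called \emph{regular} if it is continuous, and holomorphic in $s$.

\begin{lemma}\label{modular}
Let $\alpha$ be integral and admissible. There are constants $R_0,\omega_*$ such that, for every such $\gamma$ with $\omega_0\ge\omega_*$,
$$S^*_\alpha(x,s)=\sum_{\beta}I_{\beta}(x,s)\,S^*_{\beta}(\gamma x,s/\omega)$$
for all rational $x$ in a neighborhood of $x_0$ and all small $s$. The sum is over integral admissible $\beta$ within distance $R_0$ of $\omega_0(\alpha+\rho)$, and the $I_\beta$ are regular.
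\end{lemma}

\begin{proof}
Let $\Psi(u)$ be the continuation to $\omega>0$ of the quotient
$$\prod_{i\ge0}\frac{1-\e((u-i)/\omega)}{1-\e(u+i\omega)}\,,\qquad\operatorname{Im}\omega>0\,.$$
This is a form of Faddeev's quantum dilogarithm, and we use its standard properties \cite{F,AK}. It is meromorphic in $u$, with
$$\Psi(u+\omega)=(1-\e(u))\Psi(u),\qquad\Psi(u-1)=\Psi(u)/(1-\e(u/\omega))\,.$$
In the strip $-1<\operatorname{Re}u<\omega$ it has no zeros or poles and is continuous in $(u,\omega)$. There, locally uniformly in $\omega$ and $\operatorname{Re}u$,
$$|\Psi(u)|\asymp\exp\big(2\pi(\operatorname{Im}u)_-\,(\operatorname{Re}u-\tfrac{\omega-1}2)/\omega\big)\,.$$

Let $\tilde q=\e(\gamma x)=\e(a/c-1/(c\omega))$. For $\kappa\in\Z/c$ put
$$X=\e\Big(\frac\kappa c+\frac u{c\omega}\Big),\quad Y=\e\Big(\frac{d\kappa+u}c\Big),\quad
\phi(u,\kappa)=\prod_{\substack{1\le i,i'\le c\\ i-ai'\equiv\kappa}}\Psi\Big(\frac{u+i\omega-i'}c\Big).$$
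The properties of $\Psi$ give
\begin{equation}\label{phi}
\phi(u+\omega,\kappa-1)=(1-qY)\phi(u,\kappa),\qquad\phi(u-1,\kappa+a)=\frac{\phi(u,\kappa)}{1-\tilde qX}\,.
\end{equation}
In the strip $-\omega<\operatorname{Re}u<1$ the function $\phi$ has no zeros or poles, and
$$|\phi|\asymp\exp\big(2\pi(\operatorname{Im}u)_-(\operatorname{Re}u+\tfrac{\omega-1}2)/(c\omega)\big)\,.$$

Choose an integral $\alpha'=(\mu',D')=\omega_0(\alpha+\rho)+O(1)$, and take $x$ with $|\omega-\omega_0|\le1$. The $O$-constants below are independent of $\gamma$. From now on $u\in\mathbb C^g$ and $\kappa\in(\Z/c)^g$, and $X,Y$ are defined coordinatewise. Put $u_l=L_l(u)+D_l\omega-D'_l$ and $\kappa_l=L_l(\kappa)+aD'_l-D_l$, and let
$$f(u,\kappa)=\e\Big(\frac{s\theta(u)}\omega+\frac{Q(u)}{c\omega}-\frac{dQ(\kappa)}c\Big)Y^\mu X^{-\mu'}\prod_l\Big(\frac{\phi(u_l,\kappa_l)}{\phi(0,0)}\Big)^{\eps_l}.$$
On the tube $\operatorname{Re}u\in[-2,2]^g$ we have $\operatorname{Re}u_l=-\eta_l\omega+O(1)$, which lies in $(-\omega,0)$ for large $\omega_*$. So $f$ is holomorphic there. With $y=\operatorname{Im}u$ and $s=0$,
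$$|f|\asymp\exp\frac{2\pi}c\Big(\rho_\mu(y)+\sum_l\eps_l(\tfrac12-\eta_l)L_l(y)_-+O(|y|/\omega)\Big),$$
where $\rho_\mu\approx-\frac18\sum L_l$ is the first component of $\rho$. By (\ref{eta}), $f$ decays exponentially if $\omega_*$ is large. This remains true for small $s$ and after bounded changes of $\alpha'$.

Let $\tilde t$ denote the summands at $(\gamma x,s/\omega)$. Given $n\in\Z^g$, choose $j\in\Z^g$ so that $u=\omega n-j\in[0,1)^g$, and put $\kappa=aj-n$. We claim that
\begin{equation}\label{match}
t_\alpha(n)=f(u,\kappa)\,\tilde t_{\alpha'}(j)\,.
\end{equation}
With $j_l=L_l(j)+D'_l$ we have $u_l=\omega n_l-j_l\in(-\omega,0)$. So $0\le n_l<r$ if and only if $0\le j_l<\omega r$, and the two sides have the same support. On this support (\ref{phi}) gives $\phi(u_l,\kappa_l)/\phi(0,0)=(q)_{n_l}/(\tilde q)_{j_l}$. Also $Y=q^n$ and $X=\tilde q^j$. Since $ad\equiv1\pmod c$, the exponential in $f$ is $z^nq^{Q(n)}/(\tilde z^j\tilde q^{Q(j)})$. This proves (\ref{match}).

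We now turn the sum of (\ref{match}) into finitely many products. Write $W=\tilde q^j$. Let $\mathcal R$ be the ring of Laurent polynomials in $X$, $W$ and the parameters $\tilde q$, $\tilde z^{e_i}$, $\tilde q^{\mu'(e_i)}$, $\tilde q^{D'_l}$, all treated as indeterminates. Let $K=\max|L_l(e_i)|$ and $\alpha'_p=\alpha'+pK(0,\eps)$ for $|p|\le g$. These pairs are admissible for large $\omega_*$.

Let $R_p(W)$ and $T_i(W)$ be the rational functions given by the formal ratios $\tilde t_{\alpha'_p}(j)/\tilde t_{\alpha'}(j)$ and $\tilde t_{\alpha'}(j+e_i)/\tilde t_{\alpha'}(j)$. Put
$$\mathcal N_p=\frac{R_{-p}(W)}{R_p(X)}\,\mathcal R\,,\qquad (U_iG)(X,W)=G(\tilde q^{e_i}X,\tilde q^{e_i}W)\frac{T_i(W)}{T_i(X)}\,.$$
The $U_i$ commute, and both $\mathcal N_p$ and $U_i\mathcal N_p$ lie in $\mathcal N_{p+1}$. To $G=P\,R_{-p}(W)/R_p(X)$ we attach the function
$$[G](u,\kappa,j)=P(X,\tilde q^j)\,\tilde t_{\alpha'_{-p}}(j)\,f(u,\kappa)/R_p(X)\,.$$
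By (\ref{phi}), $f/R_p(X)$ is $f$ with $\alpha'$ replaced by $\alpha'_p$, so it is holomorphic and decays on the tube. Likewise $f(u-e_i,\kappa+ae_i)=f(u,\kappa)/T_i(X)$. Together with (\ref{R1}) and (\ref{R2}), this shows that $[G]$ does not depend on $p$ and that
$$[U_iG](u,\kappa,j)=[G](u-e_i,\kappa+ae_i,j+e_i)\,.$$

Put $\chi_i=1-W_i/X_i$. These elements are invariant under the simultaneous shifts of $X$ and $W$, and we allow them as denominators. For $I\subset\{1,\dots,g\}$ let
$$\langle G\rangle_I=\sum_{j,\kappa}\int[G]\,du\,.$$
The coordinates with index in $I$ run up the line with real part $1-\frac1{2r}$. The others run counterclockwise around the strip between this line and its translate by $-1$. For $i\notin I$ we then have two rules:
\begin{equation}\label{rules}
\langle G\rangle_I=\langle(1-U_i)G\rangle_{I\cup\{i\}},\qquad \langle G\rangle_I=0\ \text{ if $G$ has no denominator $\chi_i$}.
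\end{equation}
The first follows by shifting $j$ and $\kappa$, and the second is Cauchy's theorem. The common zeros of the $\chi_i$ inside the strips are exactly the points in (\ref{match}). Taking residues,
$$\langle1/(\chi_1\cdots\chi_g)\rangle_\emptyset=(c\omega)^gS^*_\alpha(x,s)\,.$$

On $\bigcup_p\mathcal N_p\otimes\bigwedge\Z^g\otimes\bigwedge\Z^g$ there are two commuting differentials. The first, $\partial$, is the Koszul differential of $\chi_1,\dots,\chi_g$ on the first exterior factor. The second is $\delta=\sum_i(1-U_i)\,e_i\wedge$ on the second factor.

Let $C_0=1$. Then $\delta C_0$ vanishes at $X=W$. The $\chi_i$ form a regular sequence in $\mathcal R$, so the Koszul complex of each $\mathcal N_p$ is exact in positive degrees. We can therefore solve $\partial C_{p+1}=\delta C_p$ successively, with $C_p$ of bidegree $(p,p)$ and coefficients $C_{I,J}\in\mathcal N_p$.

Take $I=\{1,\dots,p\}$ and $J=\{1,\dots,p+1\}$. The $(I,J)$ component of this equation is
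$$\sum_{i\notin I}\pm\chi_i\,C_{I\cup\{i\},J}=\sum_{i\in J}\pm(1-U_i)\,C_{I,J\setminus\{i\}}\,.$$
Divide by $\chi_{p+1}\cdots\chi_g$ and apply $\langle\ \rangle_J$. By (\ref{rules}) only $i=p+1$ survives on each side, so
$$\langle C_{J,J}/(\chi_{p+2}\cdots\chi_g)\rangle_J=\pm\langle C_{I,I}/(\chi_{p+1}\cdots\chi_g)\rangle_I\,.$$
By induction $(c\omega)^gS^*_\alpha=\pm\langle C_{I,I}\rangle_I$ for $I=\{1,\dots,g\}$.

The last integrand has no poles, so we may integrate over $i\R^g$. Expand it in monomials. Each monomial gives a sum $S^*_\beta(\gamma x,s/\omega)$ times an integral which is regular by dominated convergence. The element $C_g$ was chosen over $\mathcal R$, independently of $\gamma$, so $\beta=\alpha'+O(1)$.
\end{proof}

The sums in Lemma \ref{modular} depend on $\gamma$. We now reduce them to a fixed finite family. A related reduction by recurrences is used for skein modules in \cite{BD2}. What matters here is the sign of the exponents in the denominators.

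\begin{lemma}\label{reduce}
Let $\alpha$ be admissible, $\zeta=\alpha+\rho$ and $R_0>0$. There are a number $t_0$ and a finite family of sums $S^*$ with the following property. If $t\ge t_0$ and $\beta$ is integral and within distance $R_0$ of $t\zeta$, then $S^*_\beta$ is a linear combination of this family. The coefficients are Laurent polynomials in $q,z$ divided by products of factors
\begin{equation}\label{den}
1\pm z^{4y}q^{\ell},\qquad \ell>0,\qquad \xi=(y,v)\text{ a vertex with }\xi(\zeta)>0\,.
\end{equation}
\end{lemma}

\begin{proof}
Give $V$ the quotient Euclidean norm, and let $\xi'$ be a unit linear form with $\xi'(\zeta)\ge0$. If $\xi'$ is not flat, one of the relations (\ref{R1}) has a unique highest term, and we solve for it. If $\xi'$ is flat, it is a positive combination of vertices of one cone, and one of these has $\xi(\zeta)>0$. We then use (\ref{R3}) for $4\xi$, which holds for the sums $S^*$.

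In both cases, using (i) in the second, we obtain a rule which expresses $S^*_\beta$ through finitely many $S^*_{\beta+\beta'}$ with $\xi'(\beta')<0$. The same rule works for nearby $\xi'$. By compactness finitely many rules suffice, with $\xi'(\beta')\le-\epsilon$ and $|\beta'|\le C$ for some $\epsilon,C>0$.

Take $R>\max(R_0,C^2/\epsilon)$. Then take $t_0$ so large that all points within $R+C$ of the ray $\{t\zeta:t\ge t_0\}$ are admissible and give positive exponents in the chosen relations (\ref{R3}).

For integral $\beta$ within $R$ of this ray, let $t(\beta)$ be the least $t\ge t_0$ with $|\beta-t\zeta|\le R$. Suppose $t=t(\beta)>t_0$. Then $\xi'=(\beta-t\zeta)/R$ is a unit vector with $\xi'(\zeta)\ge0$. Its rule gives
$$|\beta+\beta'-t\zeta|^2\le R^2-2R\epsilon+C^2<R^2,$$
so $t(\beta+\beta')<t(\beta)$. The integral points are discrete in $V$, so the process ends in the ball of radius $R$ about $t_0\zeta$. Up to (\ref{R2}), this ball contains finitely many integral pairs.
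\end{proof}

\section{Spin network invariants}

The three lemmas combine as follows.

\begin{proposition}\label{dens}
Let $T(x)$ be a linear combination, with rational coefficients, of sums (\ref{surg}). Suppose that $T(1/r_0)\ne0$ for some $r_0\ge2$. Then for every $N$ the integers $r\equiv r_0\pmod N$ with $T(1/r)\ne0$ have positive lower density. If $r_0\ge3$, twisted sums are also allowed.
\end{proposition}

\begin{proof}
We may take $N$ even. Let $\mathcal X$ be the set of reduced fractions $b/r$ with $r\ge2$ and $(b,r)\equiv(1,r_0)\pmod N$. By M\"obius inversion, any interval contains at least a positive constant times $B^2$ points of $\mathcal X$ with $r\le B$, for large $B$.

Suppose the claim is false. Then along some sequence $B_i\to\infty$ only $o(B_i)$ of the $r\le B_i$ in this residue class have $T(1/r)\ne0$. Call a subset of $\mathcal X$ \emph{negligible} if in each bounded interval it has $o(B_i^2)$ points with $r\le B_i$. ``Almost all'' will mean all points of $\mathcal X$ outside a negligible set. The number $T(b/r)$ is a Galois conjugate of $T(1/r)$ in $\Q(\e(1/4r))$. So $T(x)=0$ for almost all $x$.

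\emph{Step 1: several expressions for each sum.}
Let $S=S_{\alpha_0}$ be one of the sums in $T$. Let $\mathfrak r=\R_{>0}y$ be the ray of a vertex with $y\ne0$. Take the vertices $\xi$ whose first component lies in $\mathfrak r$ one after another. For each, apply (\ref{R3}) repeatedly until all terms $S_\alpha$ have $\xi(\alpha+\rho)<0$. By (i) and (iii) this terminates, and later steps do not undo earlier ones. The denominators introduced are
\begin{equation}\label{den2}
1-\sigma_\xi z^yq^{\ell},\qquad y\in\mathfrak r,\qquad\ell\in\ell(\xi)-\Z_{\ge0}\,.
\end{equation}
If $\ell>0$, then $\ell$ is $\frac12$ or $1$ by Lemma \ref{euler}, and the factor does not vanish at $(x,s)=(x_0,0)$. The only case in doubt is $r_0=2$, $\ell=1$, and there $\sigma_\xi=1$.

We now have one expression for $S$ for each ray $\mathfrak r$, and also the trivial expression $S=S_{\alpha_0}$. Only finitely many $\alpha$ occur in them. Split each $S_\alpha$ into sums $S^*$ and apply Lemmas \ref{modular} and \ref{reduce}. Doing this for all the sums in $T$, we obtain a finite family $F_i(x,s)$, \emph{independent of $\gamma$}, with the following property. Whenever $c>0$ and $\omega_0$ is large, each expression gives an identity
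\begin{equation}\label{exp}
S(x,s)=\sum_ia_i(x,s)\,F_i(\gamma x,s/\omega)
\end{equation}
for rational $x$ near $x_0$. The $a_i$ are regular functions divided by factors (\ref{den2}) at $(x,s)$ and factors (\ref{den}) at $(\gamma x,s/\omega)$. By (\ref{pinch}) and (ii), every factor (\ref{den}) has $y\ne0$.

We have $\gamma x-\gamma x_0=(x-x_0)/(\omega\omega_0)$. So a factor which vanishes at $(x_0,0)$ is, up to a unit, either $s$ or
\begin{equation}\label{line}
x-x_0+s\,\theta(\bar y),\qquad 0\ne\bar y\in\Lambda_\Q\,.
\end{equation}
For (\ref{den}), $\bar y=4\omega_0y/\ell$ is a positive multiple of $y$. For (\ref{den2}), $\bar y=y/\ell$ is a negative multiple of $y$. Hence the trivial expression has no factor $s$, and each of its $\bar y$ lies on one of the rays $\mathfrak r$. The expression attached to $\mathfrak r$ has no $\bar y$ on $\mathfrak r$.

\emph{Step 2: independent families.}
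Consider open intervals $U$ and subfamilies of the $F_i$ such that, for almost all $x\in U$, every $F_i$ is a combination of the subfamily, with coefficients which are regular functions divided by a fixed power $s^J$. Choose such a subfamily of least size.

On no subinterval of $U$ does it satisfy a non-trivial relation with regular coefficients for almost all $x$. Indeed, we could divide such a relation by a power of $s$ and shrink the interval until one coefficient is a unit. That would eliminate a member of the subfamily.

Now take the Taylor coefficients of the $F_i$ at $s=0$ of order at most $J$. By the same argument there are an interval $U'\subset U$ and a subfamily $G_j(x)$ which spans these coefficients over the continuous functions, for almost all $x\in U'$, and is independent on every subinterval.

\emph{Step 3: the choice of $\gamma$.}
Choose $x_1\in\mathcal X\cap U'$ with large denominator, outside the two negligible sets of Step 2. The principal congruence subgroup of level $N$ is transitive on the primitive vectors congruent to $(1,r_0)$. So it contains an element $\gamma$ with $\gamma x_0=x_1$ and $\omega_0$ large. Multiplying by an element which fixes $(1,r_0)$, we make $c>0$.

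Rewrite (\ref{exp}) in terms of the independent subfamily. It then holds whenever $x\in\mathcal X$ is near $x_0$ and $\gamma x$ is outside the two negligible sets. This includes $x=x_0$. By independence, all the expressions for $S$ give the same coefficients $a_i$.

Let $x\ne x_0$ be close to $x_0$. Distinct $\bar y$ give distinct non-zero roots $s$ of (\ref{line}), because $\theta$ is injective on $\Lambda_\Q$. Every such root in the trivial expression is absent from another expression. So in a fixed small disc $a_i(x,\cdot)$ has no pole except one of order at most $J$ at $s=0$.

The Laurent coefficients of $a_i$, computed on a fixed small circle, are continuous in $x$ up to and including $x_0$. At $x_0$ the only possible pole is $s=0$, so the same bound on the order holds there. Taking the constant term of (\ref{exp}) and summing, we get
$$T(x)=\sum_jb_j(x)\,G_j(\gamma x)$$
with continuous $b_j$, for the same $x$ as before.

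Near $x_0$ the map $\gamma$ increases denominators, so it takes negligible sets to negligible sets. Thus the right side vanishes for almost all $\gamma x$ near $x_1$. By independence all the $b_j$ vanish near $x_0$. Hence $T(x_0)=0$, which is a contradiction.
\end{proof}

Theorem \ref{main} now follows. At $r_0=2$ the sum (\ref{surg}) has only the term $n=0$, which is non-zero. Taking $r_0=2$, or $r_0=k_0+2$, gives (a). At $r_0=3$ the sum over even colors has only the term $n=0$, which gives (b).

For (c), note that $Z_{TV}(M)$ is a universal non-zero multiple of $Z_{WRT}(M\#\overline M)$. The manifolds $M\#\overline M$ and $M'\#\overline{M'}$ have even first Betti numbers. By adding $\pm1$-framed unknots we can give their surgery links the same number of components and the same signature. Make both braids positive by the same number of blow-ups, and apply Proposition \ref{dens} to the difference of the two sums. This completes the proof.

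We list some consequences and limits of the theorem.
\begin{itemize}
\item For every $M$ there is a set of levels of positive lower density on which the state-sum representation (\ref{rep}) holds for all spin networks $\Gamma$ at once.

\item If $Z_{TV}(M)=Z_{TV}(M')$ on a set of levels of density one, for example at all large levels, then the two agree at every level. In the language of 3d gravity, the partition functions at small values of the cosmological constant $4\pi^2/k^2$ determine those at all of its allowed values.

\item Apply (a) and (b) to doubles and to mapping tori. The TQFT vector of any compact oriented 3-manifold, and the trace of any mapping class of a closed oriented surface, are non-zero on a set of levels of positive lower density.

\item The density has no uniform lower bound. By \cite{J}, the invariant of the lens space $L(p,2)$ is a linear combination of the two sums $\sum_{n\bmod p}\e\big((2rn^2+(2\pm1)n)/p\big)$. Both vanish when $p\ge5$ is a prime dividing $r$. For the connected sum of the $L(p,2)$ over the primes $5\le p\le P$, the levels with non-zero invariant have upper density at most $\prod(1-1/p)$. This tends to zero as $P\to\infty$.

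\item One cannot restrict (b) to primes. Let $M$ be the connected sum of the three torus bundles with monodromies $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$, $t=4,6,10$, and let $r\ge5$ be prime. The $SO(3)$ representation of $SL_2(\Z)$ is projectively the Weil representation of $SL_2(\mathbb F_r)$ on the odd functions on $\mathbb F_r$ \cite{LW}. The discriminants $t^2-4=12,32,96$ have product $192^2$, so one of them is a non-zero square modulo $r$. The corresponding monodromy is conjugate modulo $r$ to $\mathrm{diag}(a,a^{-1})$ with $a\ne\pm1$. Up to a scalar it acts as a signed permutation of $\mathbb F_r^*/\pm1$ without fixed points, so its trace is zero. Hence the $SO(3)$ invariant of $M$ vanishes at every prime $r\ge5$. This disproves the conjecture of \cite{BD1} that every 3-manifold is very good.
\end{itemize}

\section{Conclusions}

Formula (\ref{tvw}) can be inverted for every closed oriented 3-manifold on a set of levels of positive lower density. The reason is that the large levels determine the small ones, down to the trivial theory at $k=0$. The topological input is the bound $\chi\le2$ for connected surfaces, which keeps the poles of the modular transformation away from $r=2$.

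The proof leaves several questions open.
\begin{itemize}
\item It gives no value for the density. Is there an $N$, depending on $M$, such that $Z_{WRT}(M)\ne0$ at all large levels divisible by $N$?
\item It gives no growth estimate of the kind predicted in \cite{CY}.
\item For a gauge group of higher rank one needs a replacement for Lemma \ref{euler}.
\end{itemize}

\end{document}
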